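\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Poisson Asymptotics with Relative Error for the Smallest Spacings in Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Determinantal point processes go back to Macchi's model of fermions \cite{Ma}. They describe the eigenvalues of several classical random matrix ensembles and occur throughout combinatorics and mathematical physics; see \cite{S1}, \cite{HKPV}. A point process is determinantal with kernel $K$ if its correlation functions are
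\[
\rho_k(x_1,\ldots,x_k)=\det(K(x_i,x_j))_{i,j=1}^k,\qquad k\ge1 .
\]
Our main concern is the translation-invariant process on the real line with
\begin{equation}\label{ker}
K(x,y)=g(y-x),\quad g(x)=\int e^{2\pi ixt}\phi(t)\,dt,\quad 0\le\phi\le1,\quad 0<\rho:=\int\phi(t)\,dt<\infty .
\end{equation}
Let $x_1<\cdots<x_{N(L)}$ be the particles in $[0,L]$. For $\delta>0$ put
\[
W=\#\{i:\ x_{i+1}-x_i\le\delta\},\qquad \lambda=\E W,\qquad \eta(L)=L^{1/3}\min_i\,(x_{i+1}-x_i).
\]

Soshnikov \cite{S2} assumed that $\phi$ is even, that $\int t^2\phi<\infty$, and that $g$ and $g'$ are $O(|x|^{-1/2-\epsilon})$. He proved that for $\delta=sL^{-1/3}$, with $s$ fixed and $L\to\infty$, the law of $W$ tends to the Poisson law of mean $\alpha s^3$. In particular $\Pr(\eta(L)>s)\to e^{-\alpha s^3}$. Here, in a form that does not require $\phi$ to be even,
\[
\alpha=\frac{4\pi^2}{3}\Bigl(\int\phi\int t^2\phi-\Bigl(\int t\phi\Bigr)^2\Bigr).
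\]
Limit laws for the smallest gaps are also known for the CUE and GUE (\cite{Vi}, \cite{BB}), planar determinantal ensembles (\cite{SJ}, \cite{Ch}), circular $\beta$-ensembles \cite{FW}, Wigner matrices \cite{Bo} and zeros of Gaussian processes \cite{FGY}. They concern the scale on which the expected number of small gaps stays bounded. For more general functionals of determinantal processes, Otto \cite{Ot} gave a Poisson approximation with an additive error, and Fenzl \cite{Fe} gave cumulant bounds. Both rely on the decay of the kernel.

We prove a Poisson approximation with a \emph{relative} error. It needs nothing beyond (\ref{ker}) and is uniform in $L$ and in small $\delta$, so it reaches probabilities that are exponentially small in $L$. The error is expressed through
\[
\mu=\int_0^\delta(\rho^2-|g(r)|^2)\,dr,\qquad
b(t)=\phi(t)\int_0^\delta\!\!\int|e^{2\pi irt}-e^{2\pi irt'}|^2\phi(t')\,dt'\,dr,
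\]
\[
\kappa=\frac\mu\rho+\|b\|_\infty,\qquad \theta=\frac\mu\rho+\frac1\mu\int b(t)^2\,dt .
\]
Since $\int b=2\mu$, one always has $\theta\le2\kappa\le10\rho\delta$. If $\int t^2\phi<\infty$, then $\mu\sim\alpha\delta^3$ as $\delta\to0$. If moreover $t^2\phi(t)$ is bounded, as for the sine kernel, then $\kappa$ and $\theta$ are of order $\delta^3$.

\begin{theorem}
There are absolute constants $c,C>0$ with the following property. Let $K$ satisfy (\ref{ker}), and let $\kappa\le c$ and $L\ge2\delta$. Then $\E z^W$ has no zeros in the complex disc $|z-1|\le c/\kappa$, and in this disc
\begin{equation}\label{main}
\E z^W=\exp\bigl(\lambda(z-1)+R(z)\bigr),\qquad |R(z)|\le C\theta\lambda|z-1|^2 .
\end{equation}
Moreover, $\lambda=L\mu\,(1+O(\kappa+\delta/L))$.
\end{theorem}

Theorem 1 determines the individual probabilities.

\begin{theorem}
Under the conditions of Theorem 1, for every integer $0\le k\le c\lambda/\kappa$,
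\begin{equation}\label{local}
\Pr(W=k)=e^{-\lambda}\frac{\lambda^k}{k!}\,\exp\Bigl(O\Bigl(\theta\,\frac{(k-\lambda)^2+k}{\lambda}\Bigr)\Bigr),
\end{equation}
with an absolute implied constant. In particular, all spacings in $[0,L]$ exceed $\delta$ with probability $\exp(-\lambda(1+O(\theta)))$.
\end{theorem}

Thus $W$ has a Poisson limit for every kernel (\ref{ker}) whenever $\delta\to0$, $L\to\infty$ and $L\mu$ converges. If $\int t^2\phi<\infty$, this contains both theorems of \cite{S2}, and
\[
\log\Pr(\eta(L)>s)\sim-\alpha s^3\quad\mbox{in the whole range }\ 0<s=o(L^{1/3}).
\]
The next theorem identifies the error term.

\begin{theorem}
Let $K$ satisfy (\ref{ker}) and $\int t^2\phi<\infty$. Put $v=\lambda-\Var W$. Let $L\to\infty$ and $\delta\to0$, with no relation between them.
\begin{itemize}
\item[(a)] $v/(L\delta^6)$ tends to a limit $\beta=\beta(\phi)\in(0,\infty]$, which is finite if and only if $\int t^4\phi^2<\infty$. For the sine kernel $\sin(\pi x)/(\pi x)$ one has $\beta=128\pi^4/2835$.
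\item[(b)] In the disc of Theorem 1, $R(z)=-\frac v2(z-1)^2(1+O(\kappa|z-1|))$. In particular, $\Pr(W=0)=\exp(-\lambda-(\frac12+o(1))v)$.
\item[(c)] The total variation distance between the law of $W$ and the Poisson law of mean $\lambda$ is of exact order $v/\max(1,\lambda)$.
\item[(d)] If $\beta<\infty$, then $\E z^W$ eventually has a zero with $|z-1|\le9\alpha/(\beta\delta^3)$.
\end{itemize}
\end{theorem}

For $\beta<\infty$ the error in (\ref{main}) is therefore of the right order, and for $s=o(L^{1/3})$ the relation $\Pr(\eta(L)>s)\sim e^{-\lambda}$ holds if and only if $s=o(L^{1/6})$. For fixed $s$, the distance in (c) is of order $1/L$ if and only if $\int t^4\phi^2<\infty$. If $t^2\phi$ is bounded, the radius of the disc in Theorem 1 is also of the right order. We do not determine the optimal radius for the remaining $\phi$.

For the sine kernel, (\ref{local}) covers all $\delta$ below a constant and all $k$ below a constant multiple of $L$. Neither restriction can be dropped. Indeed, $N(L)$ is a sum of independent Bernoulli variables \cite{HKPV} with mean $L$ and variance $o(L)$. By Bennett's inequality, $\Pr(W\ge2L)$ decays faster than exponentially in $L$, and so does $\Pr(W=0)$ for $\delta>1$.

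Translation invariance and the dimension are not essential. For a finite configuration in $\R^d$, join two particles if their distance is at most $\delta$, and let $W$ be the number of particles minus the number of connected components. On the line this is the previous $W$. In any dimension, $W=0$ means that all distances exceed $\delta$.

\begin{theorem}
Consider a determinantal process on a bounded Borel set $\Lambda\subset\R^d$ with a Hermitian trace class kernel, $0\le K\le1$. Let $\omega$ be the supremum of the expected number of particles in a ball of radius $\delta$. If $\omega\le c$ and $\lambda=\E W>0$, then (\ref{main}) and (\ref{local}) hold, in the stated ranges, with $\omega$ in place of both $\kappa$ and $\theta$.
\end{theorem}

As in \cite{S2}, we estimate the factorial cumulants of $W$. There each of them is bounded separately, by taking absolute values of the kernel along cycles. The fermionic cluster expansion of Lauritsen and Seiringer \cite{LS} bounds all orders at once, but its convergence criterion involves the $L^1$ norm of the kernel and is not uniform in the volume. Our main tool, Lemma 5, needs only an operator norm. It is an analogue, for arbitrary subspaces, of the Gruber--Kunz criterion for polymer gases \cite{GK}. Its proof borrows the scheme of the barrier argument of Marcus, Spielman and Srivastava \cite{MSS}. Real stability is not available here, and we replace it by the Schwarz--Pick lemma, used as in the proof of Bohr's inequality for power series. Lemma 1 uses Penrose's resummation over trees \cite{Pe}, in the minimal spanning tree form of \cite{PY}. The passage from (\ref{main}) to (\ref{local}) is a saddle point argument of the type in \cite{Hw}.

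Section 2 expands $z^W$ in clusters. Section 3 proves Theorem 1 and the first half of Theorem 4. The remaining statements are proved in Section 4.

The letters $c,C$ denote positive constants whose values may change. They are absolute, as are the constants in $O(\cdot)$, except in Theorem 3 and its proof, where they may depend on $\phi$. Scalar products are linear in the second argument, $uu^*$ is the operator $f\mapsto\langle u,f\rangle u$, and $\preceq$ is the order on Hermitian operators.

\section{Correlation and Cluster Functions}

We work in the setting of Theorem 4, which includes (\ref{ker}) with $\Lambda=[0,L]$. There is a measurable family of vectors $\psi_x$ in a separable Hilbert space such that
\begin{equation}\label{gram}
K(x,y)=\langle\psi_x,\psi_y\rangle,\qquad \int_\Lambda|\langle f,\psi_x\rangle|^2dx\le\|f\|^2 .
\end{equation}
In general we take $\psi_x=(\sqrt{a_j}\,\overline{\varphi_j(x)})_j\in\ell^2$, where $a_j$ and $\varphi_j$ are the eigenvalues and orthonormal eigenfunctions of $K$. For the kernel (\ref{ker}) we take $\psi_x(t)=e^{2\pi ixt}\sqrt{\phi(t)}\in L^2(\R)$. Points with $\psi_x=0$ carry no particles and are removed from $\Lambda$.

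For a finite set $S\subset\Lambda$ write $K[S]=\det(K(x,y))_{x,y\in S}$. Let $H_S$ be the span of $\{\psi_x:x\in S\}$ and $\Pi_S$ the orthogonal projection onto it. Sets with $K[S]=0$ do not contribute to any integral below.

Given finite-dimensional subspaces $H_1,\ldots,H_n$, choose an orthonormal basis in each, and let $G(H_1,\ldots,H_n)\in[0,1]$ be the Gram determinant of all these vectors together. It does not depend on the bases, is continuous in the subspaces, and vanishes if a subspace is repeated. For disjoint sets,
\begin{equation}\label{fischer}
K[S_1\cup\cdots\cup S_n]=G(H_{S_1},\ldots,H_{S_n})\prod_iK[S_i].
\end{equation}

A pair $p=\{x,y\}$ is \emph{close} if $|x-y|\le\delta$. We regard $S$ as a graph whose edges are its close pairs, and denote by $T(S)$ the number of its spanning trees.

\begin{lemma}
There are polynomials $U_S(z)$, $|S|\ge2$, such that for every finite configuration
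\begin{equation}\label{exp}
z^W=\sum_{\{S_1,\ldots,S_n\}}\prod_{i=1}^nU_{S_i}(z).
\end{equation}
The sum is over all families of disjoint subsets of the configuration of size at least two, including the empty family. One has $U_S(1)=0$, $U_p(z)=z-1$ for a close pair $p$, and
\begin{equation}\label{U}
|U_S(z)|\le(4r)^{|S|-1}T(S)\qquad\mbox{for }|z-1|\le r,\ r\ge1 .
\end{equation}
\end{lemma}

\pf{Proof}
For a set $\mathcal E$ of edges, let $\rk\mathcal E$ be the size of a largest forest in $\mathcal E$. Then $W$ is the rank of the set of all edges. Put
\[
q(\mathcal E)=\sum_{\mathcal E'\subset\mathcal E}(-1)^{|\mathcal E\setminus\mathcal E'|}z^{\rk\mathcal E'} .
\]
By M\"obius inversion $z^W=\sum_{\mathcal E}q(\mathcal E)$. The rank is additive over connected components, so $q$ is multiplicative over them. Hence (\ref{exp}) holds with $U_S=\sum q(\mathcal E)$, summed over the edge sets that connect $S$. The values of $U_S(1)$ and $U_p$ follow directly.

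Order the edges linearly. For a spanning tree $\mathcal T$ of $S$, let $\mathcal T^+$ consist of the edges outside $\mathcal T$ that exceed all edges on the path in $\mathcal T$ between their endpoints. The connecting edge sets with minimal spanning tree $\mathcal T$ are exactly the sets $\mathcal T\cup\mathcal Y$ with $\mathcal Y\subset\mathcal T^+$. By inclusion--exclusion,
\[
\sum_{\mathcal Y\subset\mathcal T^+}q(\mathcal T\cup\mathcal Y)=\sum_{\mathcal T'\subset\mathcal T}(-1)^{|\mathcal T\setminus\mathcal T'|}z^{\rk(\mathcal T'\cup\mathcal T^+)} .
\]
The right side has $2^{|S|-1}$ terms, each of modulus at most $(2r)^{|S|-1}$. \qed

We write $\int\cdots dS$ for $\sum_{k\ge2}\frac1{k!}\int_{\Lambda^k}\cdots dx_1\cdots dx_k$, where $S=\{x_1,\ldots,x_k\}$, and $\int\cdots dp$ for its restriction to close pairs. Define
\[
\lambda_2=\int K[p]\,dp,\qquad B=\int K[p]\,\Pi_p\,dp,\qquad
m=\sup_{x\in\Lambda}\frac1{K[x]}\int_{y\in\Lambda,\ |y-x|\le\delta}K[x,y]\,dy .
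\]
Thus $\lambda_2$ is the expected number of close pairs, and $\tr B=2\lambda_2$. These quantities control clusters of every size.

\begin{lemma}
For $k\ge2$,
\[
\int_{|S|=k}T(S)K[S]\,\Pi_S\,dS\preceq6\cdot3^km^{k-2}B,\qquad
\int_{|S|=k}T(S)K[S]\,dS\le6\cdot3^km^{k-2}\lambda_2 .
\]
\end{lemma}

\pf{Proof}
Let $K[S]>0$, and let $\mathcal T$ be a spanning tree of $S$ with a chosen root. At the root put $u_x=\psi_x$. For any other vertex $y$, with parent $x$, let $u_y$ be the component of $\psi_y$ orthogonal to $\psi_x$, so that $\|u_y\|^2=K[x,y]/K[x]$. The vectors $u_x$ have the same span and Gram determinant as the $\psi_x$, and
\[
\prod_{x\in S}\|u_x\|^2=w(\mathcal T):=\prod_{p\in\mathcal T}K[p]\,\prod_{x\in S}K[x]^{1-\deg x}.
\]
Let $\Gamma$ be the Gram matrix of the unit vectors $\hat u_x=u_x/\|u_x\|$, and $\gamma$ its smallest eigenvalue. Then $K[S]=w(\mathcal T)\det\Gamma$. Since $\tr\Gamma=k$, the inequality of means gives $\det\Gamma\le\gamma(k/(k-1))^{k-1}\le3\gamma$.

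The nonzero eigenvalues of $\sum\hat u_x\hat u_x^*$ are those of $\Gamma$. Each $\hat u_y$ lies in $H_p$, where $p$ joins $y$ to its parent, and the vectors of the root and of one of its children form an orthonormal basis of the corresponding $H_p$. Hence $\gamma\Pi_S\preceq\sum\hat u_x\hat u_x^*\preceq\sum_{p\in\mathcal T}\Pi_p$, and
\[
K[S]\,\Pi_S\preceq3w(\mathcal T)\sum_{p\in\mathcal T}\Pi_p .
\]
Fix a labelled tree and one of its edges $p$. Integrate out the other vertices leaf by leaf. Each contributes at most $m$, and the two ends of $p$ then contribute $2B$. There are $k^{k-2}$ trees with $k-1$ edges each, and $k^{k-1}/k!\le3^k$. This proves the first bound. Taking traces gives the second. \qed

Write $U_S(z)=\sum_{j\ge1}U_S^{(j)}(z-1)^j$. By (\ref{U}) and Cauchy's inequality, $|U^{(j)}_S|\le4^{|S|-1}T(S)$. Differentiating (\ref{exp}) at $z=1$ gives $\lambda=\int U_S^{(1)}K[S]\,dS$. So Lemma 2 shows that, for $m\le c$,
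\begin{equation}\label{mean}
\lambda=\lambda_2(1+O(m)).
\end{equation}

\begin{lemma}
In the setting of Theorem 4, $m\le\omega$ and $\|B\|\le2\omega$. For the kernel (\ref{ker}) on $[0,L]$,
\[
m\le2\mu/\rho,\qquad (L-\delta)\mu\le\lambda_2\le L\mu,\qquad \|B\|\le\|b\|_\infty,\qquad \tr B^2\le L\int b^2 .
\]
\end{lemma}

\pf{Proof}
The bounds on $m$ and $\lambda_2$ follow from $K[x,y]=K[x]K[y]-|K(x,y)|^2$. For $p=\{x,y\}$,
\begin{equation}\label{pair}
K[p]\,\langle f,\Pi_pf\rangle=\bigl\|\langle f,\psi_x\rangle\psi_y-\langle f,\psi_y\rangle\psi_x\bigr\|^2 .
\end{equation}
Indeed, this is clear for an orthonormal pair, and both sides are multiplied by the same factor under a change of basis in $H_p$. The right side is at most $2K[y]|\langle f,\psi_x\rangle|^2+2K[x]|\langle f,\psi_y\rangle|^2$. Now (\ref{gram}) gives $\|B\|\le2\omega$.

For the kernel (\ref{ker}) and $y=x+r$, the vector in (\ref{pair}) is the function
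\[
t'\mapsto\sqrt{\phi(t')}\,e^{2\pi ixt'}\int\overline{f(t)}\sqrt{\phi(t)}\,(e^{2\pi irt'}-e^{2\pi irt})\,e^{2\pi ixt}\,dt .
\]
Integrate its squared norm over all $x\in\R$ by Plancherel's theorem, and then over $0<r\le\delta$. This gives $\langle f,Bf\rangle\le\int b|f|^2$, that is, $B\preceq b$, where $b$ acts by multiplication. Finally, by (\ref{pair}) the integral kernel of $K[p]\Pi_p$ has diagonal
\[
\phi(t)\bigl(2\rho-2\re(g(r)e^{-2\pi irt})\bigr)=\phi(t)\int|e^{2\pi irt}-e^{2\pi irt'}|^2\phi(t')\,dt' .
\]
Therefore $\tr B^2\le\tr(Bb)\le L\int b^2$. \qed

\section{Proof of the Main Result}

Put $F(z)=\E z^W$. This is an entire function, because the number of particles in $\Lambda$ has all exponential moments. Near $z=1$ write
\[
\log F(z)=\sum_{n\ge1}\frac{V_n}{n!}(z-1)^n,\qquad V_1=\lambda,\quad V_2=\Var W-\lambda .
\]
Our plan is to bound all the factorial cumulants $V_n$ at once, in terms of
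\[
\Delta=\tr B^2+m\lambda_2 .
\]
We first state the bound and deduce the main result from it. We then prove it by writing $F$ as the partition function of a gas of subspaces.

\begin{lemma}
There is an absolute constant $c_0>0$ with the following property. If $m+\|B\|\le\kappa_0\le c_0$ and $\kappa_0>0$, then $F$ has no zeros in $|z-1|\le c_0/\kappa_0$, and
\[
|V_n|\le C\,n!\,\Delta\,(\kappa_0/c_0)^{n-2},\qquad n\ge2 .
\]
\end{lemma}

For $R(z)=\log F(z)-\lambda(z-1)$ and $|z-1|\le c_0/(2\kappa_0)$, Lemma 4 gives
\begin{equation}\label{Rb}
|R^{(j)}(z)|\le C\Delta|z-1|^{2-j}\quad(j=0,1,2),\qquad
\bigl|R(z)-\tfrac12V_2(z-1)^2\bigr|\le C\Delta\kappa_0|z-1|^3 .
\end{equation}
In the setting of Theorem 1, Lemma 3 allows $\kappa_0=2\kappa$. Together with (\ref{mean}), it gives the stated formula for $\lambda$ and the bound $\Delta\le2L\mu\theta\le C\theta\lambda$. So Theorem 1 follows from (\ref{Rb}). In the setting of Theorem 4 we take $\kappa_0=3\omega$. Then $\Delta\le(2\|B\|+m)\lambda_2\le C\omega\lambda$, and (\ref{main}) follows in the same way.

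The proof of Lemma 4 rests on the following statement.

\begin{lemma}
Let $\nu$ be a finite complex measure on a space $\mathcal X$. Let $H_x$, $x\in\mathcal X$, be a measurable family of subspaces of a separable Hilbert space, with dimensions $2\le k_x<\infty$ and projections $\Pi_x$. Suppose that
\[
A=\int16^{k_x}\Pi_x\,d|\nu|(x)
\]
has finite trace and $\|A\|<1/2$. Then
\[
Z=1+\sum_{n\ge1}\frac1{n!}\int G(H_{x_1},\ldots,H_{x_n})\,d\nu(x_1)\cdots d\nu(x_n)
\]
is not zero, and $\bigl|\log|Z|-\re\nu(\mathcal X)\bigr|\le\tr A^2$.
\end{lemma}

\pf{Proof}
\emph{Step 1: reduction to finitely many subspaces.} For each $k$ fix a sequence of $k$-dimensional subspaces whose projections are dense, in the trace norm, among the projections of rank $k$. Restrict $\nu$ to $\{k_x\le N\}$, and replace $H_x$ by the nearest of the first $N$ subspaces of its dimension. By dominated convergence, the resulting $Z$, $\nu(\mathcal X)$ and $A$ converge to the original ones as $N\to\infty$, the last in the trace norm. Merging the points that carry the same subspace leaves $Z$ and $\nu(\mathcal X)$ unchanged and can only decrease $A$.

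It therefore suffices to treat a measure with finitely many atoms $\tau_1,\ldots,\tau_n\ne0$, carried by subspaces $H_1,\ldots,H_n$ of a finite-dimensional space. Put $\sigma_i=16^{k_i}|\tau_i|$. Then $A=\sum\sigma_i\Pi_i$ and $\sigma_i\le1/2$.

\emph{Step 2: differential operators.} Consider polynomials in the entries of a complex matrix $M$, and let $\partial_u$ be the derivative in the direction $uu^*$. For invertible $M$,
\[
\det\Bigl(M+\sum_aw_au_au_a^*\Bigr)=\det M\cdot\det\bigl(\delta_{ab}+w_a\langle u_a,M^{-1}u_b\rangle\bigr)_{a,b}.
\]
Hence $\partial_u^2\det=0$ and
\begin{equation}\label{der}
\partial_{u_1}\cdots\partial_{u_l}\det M=\det M\cdot\det(\langle u_a,M^{-1}u_b\rangle)_{a,b=1}^l .
\end{equation}
All polynomials in $M$ below are linear combinations of derivatives of $\det$, so every $\partial_u^2$ annihilates them. For an orthonormal system $f=(f_1,\ldots,f_l)$ put
\[
D_f=\partial_{f_1}\cdots\partial_{f_l},\qquad d_f=\det(\langle f_a,(I-A)^{-1}f_b\rangle)_{a,b}\in[1,2^l].
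\]
Fix an orthonormal basis of each $H_i$, and write $D_i$, $d_i$ for the corresponding $D_f$, $d_f$. For complex $s$ with $|s|\le2$ and $0\le j\le n$, define
\[
P_j=\prod_{i\le j}(1+s\tau_iD_i)\det,\qquad
\Omega_j=\Bigl\{M:\ \frac{M+M^*}2\succeq I-\sum_{i>j}\sigma_i\Pi_i\Bigr\}.
\]
Let $Z(s)=P_n(I)$. By (\ref{der}), and since $G$ vanishes on repeated subspaces, $Z=Z(1)$.

\emph{Step 3: the induction.} We show that for $0\le j\le n$,
\begin{equation}\label{ind}
P_j(M)\ne0\quad\mbox{and}\quad|D_fP_j(M)|\le d_f\,|P_j(M)|\qquad\mbox{for all }M\in\Omega_j\mbox{ and all }f .
\end{equation}
Let $M\in\Omega_0$, with Hermitian part $M_0\succeq I-A$. Then $M=M_0^{1/2}(I+iM_1)M_0^{1/2}$ with $M_1$ Hermitian. So $M$ is invertible. The matrix $(I+iM_1)^{-1}$ is a contraction, as are its exterior powers. Therefore
\[
|\det(\langle f_a,M^{-1}f_b\rangle)|\le\det(\langle f_a,M_0^{-1}f_b\rangle)\le d_f .
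\]
By (\ref{der}), this is (\ref{ind}) for $j=0$.

Assume (\ref{ind}) for $j-1$, and fix $M\in\Omega_j$ and $f$. Write $k=k_j$, $\sigma=\sigma_j$, $\tau=s\tau_j$. Since $k\ge2$, we have $5^{k+1}|\tau|\le\sigma$. Put
\[
X(w)=P_{j-1}(M+w\Pi_j),\qquad Y(w)=d_f^{-1}D_fP_{j-1}(M+w\Pi_j).
\]
By Taylor's formula, $X(w)=\sum_hw^{|h|}D_hP_{j-1}(M)$, where $h$ runs over the subsets of the basis of $H_j$. The same expansion holds for $Y$. So $X$ and $Y$ have degree at most $k$, and their coefficients $X_k$, $Y_k$ of $w^k$ satisfy
\[
P_j(M)=X(0)+\tau X_k,\qquad d_f^{-1}D_fP_j(M)=Y(0)+\tau Y_k .
\]
As $M\in\Omega_{j-1}$, the hypothesis gives $X(0)\ne0$, $|X_k|\le2^k|X(0)|$ and $|X(w)|\le(1+2|w|)^k|X(0)|$. In particular,
\begin{equation}\label{den}
|X(0)+\tau X_k|\ge|X(0)|/2>0 .
\end{equation}

For $\re w\ge-\sigma$ we have $M+w\Pi_j\in\Omega_{j-1}$. Hence $u=Y/X$ is holomorphic in this half-plane, and $|u|\le1$ there. The Schwarz--Pick lemma gives
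\[
|u(w)-u(0)|\le\vartheta\,|1-\overline{u(0)}u(w)|\le\vartheta\bigl(1-|u(0)|^2+|u(w)-u(0)|\bigr),
\]
where $\vartheta=|w|/|w+2\sigma|$ is the pseudo-hyperbolic distance from $0$ to $w$. Thus
\begin{equation}\label{SP}
|u(w)-u(0)|\le\frac{2\vartheta}{1-\vartheta}\,(1-|u(0)|).
\end{equation}
On the circle $|w-1|=1$ one has $|w+2\sigma|^2=(1+2\sigma)|w|^2+4\sigma^2$, and so
\[
\frac{2\vartheta}{1-\vartheta}\le\frac{\sqrt{1+2\sigma}+1}{\sigma}\le\frac5{2\sigma},\qquad |X(w)|\le5^k|X(0)| .
\]
The polynomial $Y-u(0)X=(u-u(0))X$ has degree at most $k$. So its coefficients of $w^k$ and of $(w-1)^k$ coincide, and Cauchy's inequality on the circle yields
\[
|Y_k-u(0)X_k|\le\frac{5^{k+1}}{2\sigma}\,|X(0)|\,(1-|u(0)|).
\]
Using (\ref{den}) we obtain
\[
\Bigl|\frac{Y(0)+\tau Y_k}{X(0)+\tau X_k}-u(0)\Bigr|=\frac{|\tau|\,|Y_k-u(0)X_k|}{|X(0)+\tau X_k|}\le1-|u(0)| .
\]
Hence $|Y(0)+\tau Y_k|\le|X(0)+\tau X_k|$, which completes the induction.

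\emph{Step 4: the logarithm.} Since $I\in\Omega_n$, we have $Z(s)\ne0$ for $|s|\le2$. Since $D_i^2\det=0$,
\[
\frac{Z'(s)}{Z(s)}=\sum_i\tau_iu_i(s),\qquad u_i(s)=\frac{D_iP_n(I)}{P_n(I)} .
\]
Here $u_i(0)=1$, and $|u_i|\le d_i$ by (\ref{ind}). Apply (\ref{SP}) to $u_i/d_i$ in the disc $|s|<2$, where $\vartheta=|s|/2$. This gives $|u_i(s)-1|\le2(d_i-1)$ for $|s|\le1$.

Let $a_l\le1/2$ be the eigenvalues of the compression of $A$ to $H_i$. From $(I-A)^{-1}\preceq I+2A$ we get $d_i-1\le\prod_l(1+2a_l)-1\le2^{k_i}\tr(\Pi_iA)$. Integration over $0\le s\le1$ now gives
\[
\Bigl|\log Z-\sum_i\tau_i\Bigr|\le\sum_i2^{k_i+1}|\tau_i|\tr(\Pi_iA)\le\tr A^2 .
\]
This proves Lemma 5. \qed

\pf{Proof of Lemma 4}
Let $r=c_0/\kappa_0\ge1$ and $|z-1|\le r$. Then $rm\le c_0$ and $r\|B\|\le c_0$. Consider the measure $d\nu(S)=U_S(z)K[S]\,dS$ and the subspaces $H_S$. For small $c_0$, (\ref{U}) and Lemma 2 give
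\[
A\preceq\sum_{k\ge2}16^k(4r)^{k-1}\,6\cdot3^km^{k-2}B\preceq CrB,\qquad
|\nu(\mathcal X)-(z-1)\lambda_2|\le Cr^2m\lambda_2 .
\]
In particular $\nu$ is finite, $\tr A<\infty$, and $\|A\|\le Cc_0<1/2$.

Take expectations in (\ref{exp}). By the definition of correlation functions and (\ref{fischer}),
\begin{equation}\label{FZ}
F(z)=1+\sum_{n\ge1}\frac1{n!}\int G(H_{S_1},\ldots,H_{S_n})\,d\nu(S_1)\cdots d\nu(S_n).
\end{equation}
The interchange of sum and expectation is justified because the same series with absolute values is at most $\exp(|\nu|(\mathcal X))$. By Lemma 5, $F$ has no zeros in the disc, and there
\[
\re\bigl(\log F(z)-(z-1)\lambda_2\bigr)\le Cr^2\Delta .
\]
Recall the Borel--Carath\'eodory inequality: if $h(\zeta)=\sum_{n\ge1}h_n\zeta^n$ is holomorphic in $|\zeta|<r$, then
\begin{equation}\label{BC}
|h_n|\le2r^{-n}\sup\re h .
\end{equation}
It gives $|V_n|/n!\le Cr^{2-n}\Delta$ for $n\ge2$. Lemma 4, and with it Theorem 1, is proved. \qed

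\section{Proofs of the Local Law and of the Sharpness Results}

\pf{Proof of Theorem 2}
We prove (\ref{local}) with $\varepsilon=\Delta/\lambda\le C\theta$ in place of $\theta$. Only (\ref{Rb}) and $\varepsilon\le C\kappa$ are used, so the same argument, with $\omega$ for $\kappa$, completes the proof of Theorem 4.

For $k=0$ take $z=0$ in (\ref{Rb}). Let $k\ge1$ and $a=k/\lambda\le c/\kappa$. If $c$ is small, then (\ref{Rb}) holds in a disc containing $1$ and $\{|z|\le2a\}$, and $\varepsilon(1+a)$ is as small as we please.

For $x>0$ put
\[
\Phi_0(x)=\lambda(x-1)-k\log x,\qquad \Phi(x)=\Phi_0(x)+R(x)=\log F(x)-k\log x .
\]
The function $\Phi$ is convex in $\log x$, and $|R'|\le\lambda/2$ on $[0,2a]$. So $\Phi$ attains its minimum at a point $x_0\in[2a/3,2a]$, where $x_0(\lambda+R'(x_0))=k$. This equation gives $|a-x_0|\le C\varepsilon a|x_0-1|\le|x_0-1|/2$, whence $|x_0-1|\le2|a-1|$. The minimum of $\Phi_0$ is at $a$, so
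\[
\Phi_0(a)+R(x_0)\le\Phi(x_0)\le\Phi_0(a)+R(a).
\]
Therefore
\begin{equation}\label{saddle}
\Phi(x_0)=k-\lambda-k\log(k/\lambda)+O\bigl(\varepsilon(k-\lambda)^2/\lambda\bigr).
\end{equation}
By Taylor's formula and the bound on $R''$,
\[
\log F(x_0e^{i\varphi})-\log F(x_0)=k(e^{i\varphi}-1)+\Xi(\varphi),\qquad
|\Xi(\varphi)|\le C\varepsilon a\,k(1-\cos\varphi)\le\tfrac k2(1-\cos\varphi).
\]
Cauchy's formula now reads
\[
\Pr(W=k)=e^{\Phi(x_0)}\cdot\frac1{2\pi}\int_{-\pi}^\pi e^{k(e^{i\varphi}-1)-ik\varphi+\Xi(\varphi)}\,d\varphi .
\]
With $\Xi$ replaced by $0$, the last factor equals $e^{-k}k^k/k!$, which is of order $k^{-1/2}$. The error of this replacement is at most
\[
C\varepsilon a\int_{-\pi}^\pi k(1-\cos\varphi)\,e^{-k(1-\cos\varphi)/2}\,d\varphi\le C\varepsilon a\,k^{-1/2}.
\]
So the last factor is $(e^{-k}k^k/k!)\exp(O(\varepsilon a))$. Together with (\ref{saddle}) this proves (\ref{local}). \qed

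\pf{Proof of Theorem 3}
Since $\int t^2\phi<\infty$, the curve $x\mapsto\psi_x$ is continuously differentiable in $L^2(\R)$. Also $K[0,r]\sim3\alpha r^2$ as $r\to0$, so $m=O(\delta^3)$ and $\lambda\sim\lambda_2\sim\alpha L\delta^3$.

We begin with clusters of three or more particles. Suppose that $x<x'<x''$, with both differences at most $\delta$. The two consecutive difference quotients of $\psi$ are within $o(1)$ of $\psi'_{x'}$, uniformly in the three points. Hence the distance from $\psi_{x''}$ to the span of $\psi_x$ and $\psi_{x'}$ is $o(1)(x''-x')$. Let $t_k$ be the integral of $K[S]$ over the connected sets of size $k$. Writing the Gram determinant as a product of squared distances, we get
\begin{equation}\label{tk}
t_k\le L\mu\,(\epsilon_\delta\delta^3)^{k-2},\qquad k\ge2,
\end{equation}
where $\epsilon_\delta\to0$ as $\delta\to0$, and $\epsilon_\delta$ does not depend on $k$ or $L$.

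\emph{Part (a).} Compare the coefficients of $(z-1)^2$ in the logarithm of (\ref{FZ}):
\[
v=\iint\bigl(1-G(H_S,H_{S'})\bigr)U^{(1)}_SU^{(1)}_{S'}K[S]K[S']\,dS\,dS'-2\int U^{(2)}_SK[S]\,dS .
\]
Pairs do not contribute to the last integral. By (\ref{tk}) and Lemma 2, that integral is $O(t_3+m^2\lambda_2)=o(L\delta^6)$.

Let $Q$ be the compression of $\Pi_{S'}$ to $H_S$. Then $0\preceq Q\preceq I$ and $G(H_S,H_{S'})=\det(I-Q)$. So $0\le1-G\le\tr Q=\tr(\Pi_S\Pi_{S'})$. By Lemma 2, the part of the double integral in which $|S|\ge3$ or $|S'|\ge3$ is $O(m\tr B^2)$. For two pairs, $Q$ is a $2\times2$ matrix and $1-G=\tr Q-\det Q\ge\frac12\tr Q$. Thus
\begin{equation}\label{vD}
v=(1+O(m))\,\mathcal D+o(L\delta^6),\qquad \tfrac12\tr B^2\le\mathcal D\le\tr B^2,
\end{equation}
where $\mathcal D=\iint(\tr Q-\det Q)K[p]K[p']\,dp\,dp'$.

Write $p=\{x,x+\delta u\}$ and $p'=\{x+y,x+y+\delta u'\}$, with $u,u'\in(0,1]$. Up to unitary equivalence, $Q$ does not depend on $x$. Fix $y,u,u'$. The admissible $x$ have measure $(1+o(1))L$, and $\delta^{-4}K[p]K[p']\to9\alpha^2u^2u'^2$. Moreover $Q$ tends to the compression $Q_y$, to the span of $\psi_0,\psi_0'$, of the projection onto the span of $\psi_y,\psi_y'$. By Fatou's lemma,
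\begin{equation}\label{beta}
\liminf\frac{\mathcal D}{L\delta^6}\ge\beta:=\alpha^2\int(\tr Q_y-\det Q_y)\,dy .
\end{equation}
The integrand is continuous, nonnegative and equal to $1$ at $y=0$, so $\beta>0$.

Let $\bar t$ and $\varsigma^2$ be the mean and variance of the density $\phi/\rho$. The span of $\psi_y,\psi_y'$ has the orthonormal basis $e^{2\pi iyt}f_1$, $e^{2\pi iyt}f_2$, where $f_1=\sqrt{\phi/\rho}$ and $f_2=\varsigma^{-1}(t-\bar t)f_1$. By Plancherel's theorem,
\[
\int\tr Q_y\,dy=\int(f_1^2+f_2^2)^2\,dt\in(0,\infty].
\]
The integrand in (\ref{beta}) lies between $\frac12\tr Q_y$ and $\tr Q_y$. So $\beta<\infty$ if and only if $\int t^4\phi^2<\infty$.

Suppose that $\beta<\infty$. The inequality $|e^{ia}-e^{ia'}|\le|a-a'|$ gives $b\le\alpha\delta^3(f_1^2+f_2^2)$. Hence $\tr B^2\le\alpha^2L\delta^6\int\tr Q_y\,dy$ by Lemma 3. Fatou's lemma, applied to $\tr B^2-\mathcal D$, gives
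\[
\liminf\frac{\tr B^2-\mathcal D}{L\delta^6}\ge\alpha^2\int\det Q_y\,dy .
\]
Therefore $\limsup\mathcal D/(L\delta^6)\le\beta$. In all cases, (\ref{vD}) and (\ref{beta}) now show that $v\sim\mathcal D$ and $v/(L\delta^6)\to\beta$.

For the sine kernel, $\alpha=\pi^2/9$, and $f_1=1$, $f_2=\sqrt{12}\,t$ on $[-\frac12,\frac12]$. Thus $\int\tr Q_y\,dy=24/5$. Further, $\det Q_y$ is the squared modulus of
\[
6\int_{-1/2}^{1/2}\!\int_{-1/2}^{1/2}(t-t')^2e^{2\pi iy(t+t')}\,dt\,dt'=\int_{-1}^12(1-|u|)^3e^{2\pi iyu}\,du .
\]
So $\int\det Q_y\,dy=8/7$ and $\beta=\frac{128}{35}\alpha^2=128\pi^4/2835$.

\emph{Part (b).} By (\ref{vD}), part (a) and $m\lambda_2=O(L\delta^6)$, we have $\Delta\le Cv$. Now use the last bound in (\ref{Rb}), with $V_2=-v$.

\emph{Part (c).} Let $\pi_k=e^{-\lambda}\lambda^k/k!$, and let $d$ be the distance in question. If $\lambda\le1$, then $|F(z)-e^{\lambda(z-1)}|\le Cv$ on $|z|=2$. So $|\Pr(W=k)-\pi_k|\le Cv2^{-k}$ and $d\le Cv$. If $\lambda\ge1$, use (\ref{local}) with $\varepsilon=\Delta/\lambda\le Cv/\lambda$ in place of $\theta$:
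\[
d=\sum_k(\pi_k-\Pr(W=k))_+\le C\frac v\lambda\sum_k\pi_k\frac{(k-\lambda)^2+k}\lambda+\sum_{k>c\lambda/\kappa}\pi_k .
\]
The first sum on the right equals $2$. By Markov's inequality for the third moment, the second is at most $C\kappa^3\le C\delta^3\le Cv/\lambda$.

For the lower bound take $z=e^{i\varphi}$ with $\varphi=\min(1,\lambda^{-1/2})$. Then
\[
2d\ge|F(z)-e^{\lambda(z-1)}|\ge e^{-1/2}|e^{R(z)}-1| .
\]
By (b), $|R(z)|$ is of exact order $v/\max(1,\lambda)$. This quantity is at most $C\kappa$ and so tends to zero, and the lower bound follows.

\emph{Part (d).} Let $r=9\alpha/(\beta\delta^3)$. Expand $(1+r)^W$ over the subsets of the spacings of length at most $\delta$, and split each subset into maximal runs. This shows that $(1+r)^W\le\sum\prod_ir^{|S_i|-1}$, where the sum is over families of disjoint connected sets of at least two particles. By (\ref{fischer}) and (\ref{tk}), for $|z-1|\le r$ and small $\delta$,
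\[
\log|F(z)|\le\log\E(1+r)^W\le\sum_{k\ge2}r^{k-1}t_k\le2L\mu r .
\]
If $F$ had no zeros in this disc, (\ref{BC}) with $n=2$ would give $v/2\le4L\mu/r$. By (a), this means $r\le(8+o(1))\alpha/(\beta\delta^3)$, a contradiction. \qed

\end{document}
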